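\documentclass[12pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb}
\newcommand\Z{{\mathbb Z}}
\newcommand\C{{\mathbb C}}
\newcommand\PP{{\mathbb P}}
\newcommand\ra{\rightarrow}
\newcommand\tura{\twoheadrightarrow}
\newcommand\ssm{\smallsetminus}
\newcommand\SP{\mathrm{Sp}}
\newcommand\out{\mathrm{Out}}
\newcommand\cM{{\cal M}}
\newcommand\ccM{\overline{\cal M}}
\newcommand\ctM{{\cal M}^{ct}}
\newcommand\cO{{\cal O}}
\newcommand\cP{{\cal P}}
\newcommand\cX{{\cal X}}
\newcommand\cZ{{\cal Z}}
\newcommand\fa{{\mathfrak a}}
\newcommand\fd{{\mathfrak d}}
\newcommand\fl{{\mathfrak l}}
\newcommand\fm{{\mathfrak m}}
\newcommand\fu{{\mathfrak u}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{\trivlist\item[\hskip\labelsep{\it Proof.}]}{\hfill$\square$\endtrivlist}

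\begin{document}

\title{K\"ahler quotients of mapping class groups:\\ curves of compact type and the Johnson filtration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Gamma_g$ be the mapping class group of a closed surface of genus $g\geq 3$ and let $J(1)\supset J(2)\supset\ldots$ be its Johnson filtration. The quotient $\Gamma_g/J(1)=\SP_{2g}(\Z)$ is known to be a K\"ahler group. We prove that $\Gamma_g/J(k)$ is a K\"ahler group if and only if $k\leq 2$.

The first part of the paper shows that, for $g\geq3$ and $n\geq0$, the moduli stack of $n$-pointed, genus $g$ stable curves of compact type has the same fundamental group as a smooth projective surface. For $n=0$, this group is $\Gamma_g/J(2)$. The construction also realizes the quotient of $\Gamma_g$ by the normal closure of any non-trivial power of a single Dehn twist about a curve bounding a one-holed torus.

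The second part shows that, in a K\"ahler group which surjects onto $\Gamma_g/J(3)$, the kernel of the symplectic representation contains a non-abelian free group. This excludes all the remaining terms of the filtration.
\end{abstract}

\section{Projective quotients of mapping class groups}\label{existence}

A group is called \emph{K\"ahler} (respectively \emph{projective}) if it is the fundamental group of a compact K\"ahler manifold (respectively of a smooth complex projective variety). One source of projective groups is the Lefschetz theorem for open varieties (see Part II, \S1.1 and \S5.1 of \cite{GM}):

\begin{theorem}[Goresky--MacPherson]\label{lefschetz}
Let $U\subset\PP^r$ be a smooth, connected, locally closed subvariety of dimension $d\geq 2$ and let $\Lambda$ be a general linear subspace of codimension $d-2$. Then $U\cap\Lambda$ is a smooth connected surface and $\pi_i(U,U\cap\Lambda)=0$ for $i\leq 2$.
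\end{theorem}

If the boundary of $U$ has codimension at least three, the surface $U\cap\Lambda$ is complete and so $\pi_1(U)$ is projective. By means of the Satake compactification $A_g^*$ of the moduli space of principally polarized abelian varieties, it follows that $\SP_{2g}(\Z)$ is projective for $g\geq3$ (cf.\ Toledo \cite{T}).

Let $\Gamma_{g,n}$ be the pure mapping class group of a closed oriented surface $S_g$ of genus $g$ with $n$ marked points, and let $\Gamma_g:=\Gamma_{g,0}$. It is the topological fundamental group of the moduli stack $\cM_{g,n}$. The argument above does not apply to $\Gamma_g$, since the boundary of the locus of jacobians in $A_g^*$ has a component of codimension two. In fact, $\Gamma_g$ is not K\"ahler for $g=2$ (Veliche \cite{Vel}) and for $g=3$ (Hain \cite{H}), while the question is open for $g\geq4$. On the other hand, if one kills a suitable power of \emph{every} Dehn twist, one obtains the fundamental group of an orbifold compactification of $\cM_{g,n}$. The K\"ahler groups which arise in this way were studied by Aramayona and Funar \cite{AF} and by Eyssidieux and Funar \cite{EF}.

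Between $\Gamma_g$ and $\SP_{2g}(\Z)$ there is a natural tower of quotients, in all of which non-separating twists have infinite order. Let $\Pi:=\pi_1(S_g)$ and let $\Pi=\Pi^{[1]}\supset\Pi^{[2]}\supset\ldots$ be its lower central series. The \emph{Johnson filtration} is defined by
$$J(k):=\ker\big(\Gamma_g\ra\out(\Pi/\Pi^{[k+1]})\big).$$
Thus $J(1)$ is the Torelli group, and the groups $J(1)/J(k)$ are nilpotent. By a theorem of Johnson \cite{J2}, for $g\geq3$, the group $J(2)$ is generated by the twists about separating curves. We determine which terms of this tower are K\"ahler. As far as we know, only the case $k=1$ had been decided.

\begin{theorem}\label{main}
Let $g\geq3$ and $k\geq1$. The group $\Gamma_g/J(k)$ is K\"ahler if and only if $k\leq2$. In this case, it is the fundamental group of a smooth projective surface.
\end{theorem}

The surfaces are constructed in this section, and the converse is proved in \S\ref{obstruction}.

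We work over $\C$. By an \emph{orbifold} we mean a smooth, connected, separated Deligne--Mumford stack of finite type, with trivial generic stabilizer and quasi-projective coarse space. Let $V$ be a dense open substack of an orbifold $\cX$ and let $D$ be an irreducible component of $\cX\ssm V$ of codimension one. Consider a holomorphic disc in an \'etale chart of $\cX$ which meets $\cX\ssm V$ only at its centre, transversally, at a smooth point of $\cX\ssm V$ lying on $D$. Its boundary is called a \emph{meridian} of $D$. The meridians of $D$ are all conjugate in $\pi_1(V)$. As for manifolds, transversality shows that $\pi_1(V)\ra\pi_1(\cX)$ is surjective and that its kernel is normally generated by the meridians of all such components $D$.

The following lemma is known. It is a variant of Serre's construction of varieties with prescribed finite fundamental group \cite{Se}, and we include the proof for convenience.

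\begin{lemma}\label{serre}
The fundamental group of a proper orbifold $\cZ$ is the fundamental group of a smooth projective surface.
\end{lemma}

\begin{proof}
Let $\cP\ra\cZ$ be the bundle of lines in $T_\cZ^{\oplus3}\oplus\cO_\cZ^{\oplus3}$. Then $\pi_1(\cP)=\pi_1(\cZ)$. The coarse space $P$ of $\cP$ is projective, because a power of $\cO_\cP(1)$ descends to a line bundle on $P$ which is ample relative to the coarse space of $\cZ$.

Since the generic stabilizer is trivial, a non-trivial automorphism of a point $z\in\cZ$ acts non-trivially on $T_z\cZ$. Each of its eigenspaces in $(T_z\cZ)^{\oplus3}\oplus\C^3$ then has codimension at least three. So the points of $\cP$ with non-trivial stabilizer form a closed substack of codimension at least three. Its complement is a smooth open subvariety $P^\circ$ of $P$, and $\pi_1(P^\circ)=\pi_1(\cP)$. A general linear section of $P$ of dimension two is contained in $P^\circ$, and Theorem~\ref{lefschetz} applies.
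\end{proof}

Let $\ctM_{g,n}$ be the moduli stack of stable curves of compact type. The Torelli morphism maps it properly onto a variety whose boundary has codimension three, but it contracts the boundary divisors which separate two components of positive genus. The inverse image of a general surface misses those for which both components have genus at least two, so there is no reason why the corresponding twists should die in its fundamental group. The remedy is to use a linear system with finitely many base points.

\begin{proposition}\label{criterion}
Let $Y$ be an irreducible projective variety of dimension $d\geq2$ and let $W\subset Y$ be a closed subset of codimension at least three. Let $\cX$ be an orbifold and $f:\cX\ra Y\ssm W$ a proper surjective morphism. Then $\pi_1(\cX)$ is the fundamental group of a smooth projective surface.
\end{proposition}

Note that nothing is assumed on the dimensions of the fibres of $f$.

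\begin{proof}
By generic topological triviality (Corollaire 5.1 in \cite{Ver}), there are a dense open subscheme $V\subset\cX$ and a smooth dense open subset $U\subset Y\ssm W$ such that $f$ restricts to a locally trivial topological fibration $V\ra U$. Let $D_1,\ldots,D_s$ be the components of $\cX\ssm V$ of codimension one. The main point is the following:

\begin{lemma}\label{discs}
There is a linear system on $Y$ whose base locus is a finite subset $F$ of $Y\ssm W$, which defines a locally closed embedding $\iota:Y\ssm F\ra\PP^r$, and which has the following property. If $\Lambda\subset\PP^r$ is a general linear subspace of codimension $d-2$, then each $D_i$ has a meridian whose defining disc, minus its centre, is contained in $V\cap f^{-1}(\iota^{-1}(\Lambda))$.
\end{lemma}

\begin{proof}
For each $i$, choose an \'etale chart $X_i\ra\cX$, with $X_i$ an irreducible variety, and a point $x_i\in X_i$ which lies over a smooth point of $\cX\ssm V$ belonging to $D_i$. Let $f_i:X_i\ra Y$ be the induced dominant morphism and let $y_i:=f_i(x_i)\notin W$. Let $\widetilde X_i$ be the blow-up of $X_i$ at $x_i$ and $E_i$ its exceptional divisor.

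Let $w_i$ be the restriction to $\C(Y)$ of the valuation $\mathrm{ord}_{E_i}$ of $\C(X_i)$. In an extension of valued fields, the transcendence degree of the residue extension is at most that of the extension. Hence the residue field of $w_i$ has transcendence degree over $\C$ at least
$$(\dim X_i-1)-(\dim X_i-d)=d-1.$$
Choose $d-1$ functions in $\C(Y)$ of valuation zero whose residues are algebraically independent. Write them in the form $h_{i1}/h_{i0},\ldots,h_{i,d-1}/h_{i0}$, with all the $h_{ij}$ in the maximal ideal $\fm_i$ of $\cO_{Y,y_i}$. Put $k_i:=w_i(h_{i0})>0$ and
$$\fa_i:=\{h\in\cO_{Y,y_i}\;|\;w_i(h)\geq k_i\}.$$
This ideal contains $\fm_i^{k_i}$, so it defines a sheaf of ideals on $Y$ with cosupport $\{y_i\}$. Let $\fa:=\fa_1\cdots\fa_s$ and $F:=\{y_1,\ldots,y_s\}$. The points $y_i$ need not be distinct.

Let $A$ be a very ample line bundle on $Y$ such that $\fa\otimes A$ is globally generated. The global sections of $\fa\otimes A^2$ generate this sheaf and define a locally closed embedding $\iota:Y\ssm F\ra\PP^r$. We claim that this linear system has the required property.

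Let $E_i^\circ\subset E_i$ be a dense open subset, disjoint from the strict transform of $D_i$, along which the ideal $\fa\cO_{\widetilde X_i}$ is a power of the ideal of $E_i$. Then $\iota\circ f_i$ extends to a morphism $\psi_i$ from a neighbourhood of $E_i^\circ$ in $\widetilde X_i$ to $\PP^r$. Let us show that
$$\dim\psi_i(E_i^\circ)\geq d-1.$$
Let $b$ be an element of minimal valuation in the stalk at $y_i$ of $\prod_{l\neq i}\fa_l$. The elements $bh_{i0},\ldots,bh_{i,d-1}$ belong to $\fa_{y_i}$ and have minimal valuation in this ideal. After trivializing $A$ near $y_i$, they are linear combinations of global sections of $\fa\otimes A^2$ with coefficients in $\cO_{Y,y_i}$, and these coefficients are constant on $E_i$. So the restriction of each $h_{ij}/h_{i0}$ to $E_i$ is the pull-back by $\psi_i$ of a quotient of two linear forms. These restrictions are algebraically independent, which gives the inequality.

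A general $\Lambda$ of codimension $d-2$ therefore meets $\psi_i(E_i^\circ)$ and, by Bertini's theorem, the restriction of $\psi_i$ to $E_i^\circ$ is transverse to $\Lambda$. Near a point $e\in E_i^\circ\cap\psi_i^{-1}(\Lambda)$, the variety $\psi_i^{-1}(\Lambda)$ is then smooth and transverse to $E_i$. Take in it a small holomorphic disc with centre $e$, transverse to $E_i$. A local equation of $D_i$ at $x_i$ pulls back to a local equation of $E_i$ at $e$. Thus the image of the disc in $X_i$ is transverse to $D_i$ and defines a meridian. The punctured disc lies over $V$, avoids $f_i^{-1}(F)$ and is mapped into $\Lambda$, as required.
\end{proof}

Let us remove $F$ from $U$ and its inverse image from $V$. Since $d\geq2$, this changes neither $\pi_1(V)$ nor the list of the $D_i$. For a general $\Lambda$, put
$$S:=U\cap\iota^{-1}(\Lambda),\qquad V_S:=V\cap f^{-1}(S).$$
The variety $V_S$ is smooth, by Bertini's theorem. Since $V\ra U$ is a fibration, Theorem~\ref{lefschetz} gives $\pi_i(V,V_S)\cong\pi_i(U,S)=0$ for $i\leq2$. Hence $V_S$ is connected and $\pi_1(V_S)\cong\pi_1(V)$.

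The linear system has no base point on $W$, and $\dim W\leq d-3$. So $d-2$ general members of it have no common point on $W$, and the closure of $S$ in $Y$ is disjoint from $W$. As $f$ is proper, the reduced closure $\cZ_0$ of $V_S$ in $\cX$ is proper. Resolution of singularities can be made compatible with \'etale morphisms (see Chapter 3 of \cite{K}). There is then a sequence of blow-ups $\cZ\ra\cZ_0$, with centres outside $V_S$, such that $\cZ$ is a proper orbifold. Consider the homomorphisms
$$\pi_1(V)\cong\pi_1(V_S)\tura\pi_1(\cZ)\ra\pi_1(\cX).$$
Their composition is induced by the inclusion $V\subset\cX$. It is thus surjective, with kernel normally generated by one meridian of each $D_i$. The discs given by Lemma~\ref{discs} lie in $\cZ_0$ and are not contained in the centres of the blow-ups, so they lift to $\cZ$. Therefore, all these meridians are already trivial in $\pi_1(\cZ)$. It follows that $\pi_1(\cZ)\cong\pi_1(\cX)$, and Lemma~\ref{serre} completes the proof.
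\end{proof}

We now apply this to moduli of curves.

\begin{definition}{\rm
Let $c$ be a simple closed curve on the $n$-pointed surface $S_g$ which does not bound a disc with at most one marked point. If $c$ is non-separating, its \emph{type} is the symbol $\mathrm{irr}$. Otherwise, its type is the smaller of the genera of its two sides. A \emph{system of weights} $\mathbf m$ assigns to each type $h\in\{\mathrm{irr},0,1,\ldots,\lfloor g/2\rfloor\}$ an element $m_h\in\{1,2,\ldots,\infty\}$. We denote by $\Gamma_{g,n}(\mathbf m)$ the quotient of $\Gamma_{g,n}$ by the subgroup generated by the $m_h$-th powers of the twists about curves of type $h$, for all $h$ such that $m_h<\infty$.}
\end{definition}

\begin{theorem}\label{weights}
Let $g\geq3$ and $n\geq0$. If $m_0$ and $m_1$ are finite, then $\Gamma_{g,n}(\mathbf m)$ is the fundamental group of a smooth projective surface.
\end{theorem}

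\begin{proof}
The Torelli morphism extends to a morphism $t:\ccM_{g,n}\ra A_g^*$, which sends a stable curve to the product of the jacobians of the components of its normalization (see \cite{N}). Its image $Y$ has dimension $3g-3$. The meridians of the boundary divisors of $\ccM_{g,n}$ are the Dehn twists, so each boundary divisor has a type. Let $Y_h$ be the image of the divisors of type $h$. For $2\leq h\leq g/2$, we have
$$\dim Y_h=(3h-3)+(3(g-h)-3)=3g-6,\qquad\dim Y_{\mathrm{irr}}=3(g-1)-3=3g-6.$$
The union $W$ of the $Y_h$ with $m_h=\infty$ therefore has codimension at least three in $Y$.

A principally polarized abelian variety is uniquely a product of indecomposable ones, and the jacobian of a smooth curve is indecomposable. For $2\leq h\leq g/2$, a point of $Y_h$ is a product of two factors of dimensions at most $h$ and $g-h$, while a point of $Y_{\mathrm{irr}}$ has dimension less than $g$. Comparing the dimensions of the indecomposable factors, we see that $t^{-1}(W)$ contains no point of $\cM_{g,n}$ and no generic point of a boundary divisor of finite weight.

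So the open substack $t^{-1}(Y\ssm W)$ contains $\cM_{g,n}$ and meets exactly the boundary divisors of finite weight. Let $\cX$ be the stack obtained from it by extracting, \'etale locally, an $m_h$-th root of the equation of each boundary branch of type $h$ (see \cite{MO} for this construction along a normal crossing divisor). It is smooth and has the same coarse space as $t^{-1}(Y\ssm W)$. Its generic stabilizer is trivial, since $g\geq3$. Thus $\cX$ is an orbifold, proper and surjective over $Y\ssm W$.

The meridians of $\cX\ssm\cM_{g,n}$ are the $m_h$-th powers of the twists of type $h$, for $m_h<\infty$. Hence $\pi_1(\cX)=\Gamma_{g,n}(\mathbf m)$, and the theorem follows from Proposition~\ref{criterion}.
\end{proof}

\begin{corollary}\label{compact type}
For $g\geq3$, each of the following groups is the fundamental group of a smooth projective surface:
\begin{enumerate}
\item the group $\pi_1(\ctM_{g,n})$, for all $n\geq0$;
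\item the group $\Gamma_g/J(2)$;
\item the quotient of $\Gamma_g$ by the normal closure of $T^N$, where $T$ is the twist about a curve bounding a one-holed torus and $N\geq1$.
\end{enumerate}
\end{corollary}

\begin{proof}
For the first group, take $m_{\mathrm{irr}}=\infty$ and all the other weights equal to $1$. By Johnson's theorem, the second group is the case $n=0$ of the first. For $n=0$ there is no curve of type $0$, and all the twists of type $1$ are conjugate. So the third group is obtained with $m_0=1$, $m_1=N$ and all the other weights infinite.
\end{proof}

\begin{remark}{\rm
Let $H_\Z:=H_1(S_g,\Z)$. Morita \cite{Mo} embedded $\Gamma_g/J(2)$ as a subgroup of finite index in $\frac12(\Lambda^3H_\Z/H_\Z)\rtimes\SP_{2g}(\Z)$. By Corollary~\ref{compact type}, for $g\geq3$, the arithmetic group $(\Lambda^3H_\Z/H_\Z)\rtimes\SP_{2g}(\Z)$ then contains a projective subgroup of finite index.}
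\end{remark}

\section{Quotients beyond the Johnson kernel}\label{obstruction}

Corollary~\ref{compact type}, together with the known case $k=1$, gives one half of Theorem~\ref{main}. For the other half, we use the principle that deformations of semisimple representations of a K\"ahler group are obstructed only at the second order (see Goldman and Millson \cite{GoM} and Simpson \cite{Si}). Related quadraticity arguments were applied to nilpotent groups by Carlson and Toledo \cite{CT} and to $\Gamma_3$ by Hain \cite{H}. The analytic input is the following (see \cite{C}, and \S1 and Lemma 2.1 in \cite{Si}):

\begin{theorem}[Corlette, Simpson]\label{two types}
Let $X$ be a compact K\"ahler manifold and $\mathbb V$ a semisimple complex local system on $X$. The differential on the smooth $\mathbb V$-valued forms has a decomposition $D=D'+D''$, with $(D')^2=(D'')^2=D'D''+D''D'=0$. The operators $D'$ and $D''$ commute with morphisms of semisimple local systems and satisfy the Leibniz rule for tensor products. Moreover,
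$$\ker D'\cap\ker D''\cap(\mathrm{im}\,D'+\mathrm{im}\,D'')=\mathrm{im}\,D'D''.$$
\end{theorem}

From it, we deduce:

\begin{theorem}\label{free}
Let $g\geq3$, let $G$ be a K\"ahler group and let $\varphi:G\ra\Gamma_g/J(3)$ be a homomorphism whose image has finite index. Then the kernel of the induced representation $\rho:G\ra\SP_{2g}(\Z)$ contains a free group of rank two.
\end{theorem}

\begin{proof}
We first put the principle recalled above in the form we need. Let $R$ be a complex reductive group. Let $\fu=\bigoplus_{i\geq1}\fu_i$ be a graded complex Lie algebra with finite dimensional pieces, on which $R$ acts algebraically by graded automorphisms. For $c\geq1$, let $U_c$ be the unipotent group with Lie algebra $\fu/\fu_{>c}$. A lift to $U_c\rtimes R$ of a representation $\rho:G\ra R$ induces a homomorphism $\ker\rho\ra U_1=\fu_1$, which we call its \emph{linear part}.

\begin{lemma}\label{lifting}
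Let $G$ be a K\"ahler group and $\rho:G\ra R$ a representation with Zariski dense image. If $\rho$ has a lift to $U_2\rtimes R$, then, for all $c\geq1$, it has a lift to $U_c\rtimes R$ with the same linear part.
\end{lemma}

\begin{proof}
Let $G=\pi_1(X)$, with $X$ compact K\"ahler. Through $\rho$, each $\fu_i$ defines a semisimple local system on $X$. Since $U_c$ is contractible, the lifts of $\rho$ to $U_c\rtimes R$ are, up to conjugation by $U_c$, the holonomies of the connections $D+\omega_1+\ldots+\omega_c$, where $\omega_i$ is a $\fu_i$-valued $1$-form and
$$D\omega_i+\beta_i=0,\qquad\beta_i:=\tfrac12\sum_{0<j<i}[\omega_j,\omega_{i-j}],\qquad\mbox{for }1\leq i\leq c.\eqno(\ast)$$
The linear part is given by the periods of $\omega_1$ along the loops in $\ker\rho$, so it depends only on the cohomology class of $\omega_1$.

Let $\eta_1,\eta_2$ be forms defining the given lift. The form $D'\eta_1=-D''\eta_1$ is closed for both operators and $D'$-exact. By Theorem~\ref{two types}, it equals $D'D''u$ for some $0$-form $u$. Put $\omega_1:=\eta_1-Du$. Then $D\omega_1=D'\omega_1=0$, and $\omega_1$ is cohomologous to $\eta_1$.

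We construct by induction $D'$-exact forms $\omega_i$, for $i\geq2$, which satisfy $(\ast)$. Suppose that $\omega_j$ has been defined for $j<i$. The form $\beta_i$ is $D$-closed, by the previous equations and the Jacobi identity, and it is $D'$-closed, by the Leibniz rule. For $i=2$, it is $D$-exact, being cohomologous to $\frac12[\eta_1,\eta_1]=-D\eta_2$. For $i\geq3$, it is $D'$-exact, since each summand is the bracket of a $D'$-exact form with a $D'$-closed one. In both cases, Theorem~\ref{two types} gives $\beta_i=D'D''\gamma_i$ for some $0$-form $\gamma_i$. The form $\omega_i:=D'\gamma_i$ then satisfies $D\omega_i=D''D'\gamma_i=-\beta_i$.
\end{proof}

Let $H:=H_1(S_g,\C)$, with symplectic basis $a_1,b_1,\ldots,a_g,b_g$, and let $R:=\SP(H)$. By \cite{L}, the complex graded Lie algebra $\fl$ associated to the lower central series of $\Pi$ is the quotient of the free Lie algebra on $H$ by the ideal generated by $\sum_j[a_j,b_j]$. For $i\geq1$, let $\fd_i$ be the space of derivations of $\fl$ of degree $i$, modulo the inner ones. We apply Lemma~\ref{lifting} to the graded Lie algebra $\fu=\fd:=\bigoplus_{i\geq1}\fd_i$.

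By formality \cite{DGMS}, the complex Malcev Lie algebra of $\Pi$ is isomorphic to the completion $\hat\fl$ of $\fl$, by an isomorphism which induces the identity on $H$. A continuous automorphism of $\hat\fl$ which acts on $H$ by $r\in R$ can be written uniquely as $\exp(\delta)\circ r$, with $\delta$ a derivation which raises degrees. The outer action of $\Gamma_g$ on $\Pi$ therefore defines a homomorphism
$$\Gamma_g/J(3)\ra U_2\rtimes R.$$
Its linear part is the Johnson homomorphism $\tau:J(1)\ra\fd_1$. By \cite{J1}, the image of $\tau$ is $\Lambda^3H_\Z/H_\Z$, where $x\wedge y\wedge z$ is identified with the class of the derivation given on $H$ by
$$h\mapsto\langle h,x\rangle[y,z]+\langle h,y\rangle[z,x]+\langle h,z\rangle[x,y].$$
For $i=1,2$, let $\delta_i$ be the derivation associated to $a_i\wedge a_g\wedge b_g$. Here we use that $g\geq3$. Explicitly,
$$\delta_i(a_g)=[a_i,a_g],\qquad\delta_i(b_g)=[a_i,b_g],\qquad\delta_i(b_i)=-[a_g,b_g],$$
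and $\delta_i$ vanishes on the other elements of the basis.

\begin{lemma}\label{free lie}
The classes of $\delta_1$ and $\delta_2$ freely generate a free Lie subalgebra of $\fd$.
\end{lemma}

\begin{proof}
Let $\delta,\delta'$ be derivations of $\fl$ which vanish on $a_1$ and $a_2$. Suppose that $\delta(a_g)=[u,a_g]$ and $\delta'(a_g)=[u',a_g]$, with $u,u'$ in the subalgebra generated by $a_1$ and $a_2$. Then
$$[\delta,\delta'](a_g)=[u',[u,a_g]]-[u,[u',a_g]]=-[[u,u'],a_g].$$
Let $P$ be a homogeneous Lie polynomial of degree $c$ in two variables. By induction on $c$, the derivation $P(\delta_1,\delta_2)$ vanishes on $a_1$ and $a_2$ and sends $a_g$ to $(-1)^{c-1}[P(a_1,a_2),a_g]$.

Suppose that $P(\delta_1,\delta_2)=\mathrm{ad}\,z$, for some $z\in\fl$. Sending all the $b_j$ to zero defines a homomorphism from $\fl$ onto the free Lie algebra on $a_1,\ldots,a_g$. In a free Lie algebra, commuting elements are proportional. The image of $z$ commutes with both $a_1$ and $a_2$, so it is zero. Hence $[P(a_1,a_2),a_g]=0$ in the free Lie algebra, which forces $P=0$.
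\end{proof}

The image of $\rho$ has finite index in $\SP_{2g}(\Z)$, so it is Zariski dense in $R$. Through $\varphi$, the representation $\rho$ lifts to $U_2\rtimes R$ with linear part $\tau\circ\varphi$. By Lemma~\ref{lifting}, for every $c$, there is a lift $\rho_c:G\ra U_c\rtimes R$ with this linear part. Since the image of $\varphi$ has finite index, there are an integer $m\geq1$ and elements $x_1,x_2\in\ker\rho$ such that $\tau(\varphi(x_i))=m\delta_i$.

Let $w$ be a non-trivial element of the free group on two letters. By Magnus' theorem, there is a largest $c$ such that $w$ lies in the $c$-th term of the lower central series, and the leading term of $w$ is a non-zero homogeneous Lie polynomial $P$ of degree $c$. By the Baker--Campbell--Hausdorff formula,
$$\rho_c\big(w(x_1,x_2)\big)=\exp\big(m^cP(\delta_1,\delta_2)\big)\in U_c,$$
and this element is non-trivial by Lemma~\ref{free lie}. Thus $x_1$ and $x_2$ generate a free group of rank two.
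\end{proof}

The following corollary completes the proof of Theorem~\ref{main}.

\begin{corollary}
For $g\geq3$ and $k\geq3$, no subgroup of finite index of $\Gamma_g/J(k)$ is K\"ahler.
\end{corollary}

\begin{proof}
The image of such a subgroup in $\Gamma_g/J(3)$ has finite index. The kernel of its symplectic representation is contained in the nilpotent group $J(1)/J(k)$, so it has no free subgroup of rank two.
\end{proof}

\begin{remark}{\rm
These results do not decide whether $\Gamma_g$ itself is K\"ahler for $g\geq4$. Theorem~\ref{free} gives no obstruction, since the Torelli group contains free groups. Proposition~\ref{criterion} does not apply when $m_1=\infty$, since $Y_1$ has codimension two in $Y$. By Corollary~\ref{compact type}, however, the single relation $T^N=1$, with $N$ arbitrarily large, is enough to make $\Gamma_g$ projective.}
\end{remark}

\end{document}
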